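\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}
\title{\bf Exceptional secant planes along the general curve:\\ a short proof via Wronskians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Cotterill's theorem that, when the Brill--Noether number is zero, no linear series on a general curve has a secant plane of negative expected dimension. The same proof yields Farkas' extension to arbitrary Brill--Noether number. It uses no limit linear series, no Schubert calculus, and no form of the Brill--Noether theorem. After specialization to cuspidal rational curves, it comes down to one inequality between orders of Wronskians on the projective line, together with semicontinuity of fiber dimension. As an application, we recover the dimension bound for the space of linear series with secant planes.
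\end{abstract}

\section{Introduction: secant planes and cuspidal curves}

Brill--Noether theory says which linear series exist on a general complex curve $C$ of genus $g$: the space $G^s_m(C)$ of series of degree $m$ and dimension $s$ is governed by the number
\[
\rho:=g-(s+1)(g-m+s)=(s+1)(m-s)-sg.
\]
One may then ask how special the images of these series in $\PP^s$ can be. Fix integers $d\geq r\geq 1$ with $s-d+r\geq 0$. A series $(L,V)\in G^s_m(C)$ {\it has a $d$-secant $(d-r-1)$-plane} if some effective divisor $D$ of degree $d$, not necessarily reduced, satisfies
\begin{equation}\label{secant}
\dim \bigl(V\cap H^0(L(-D))\bigr)\geq k, \qquad\text{where } k:=s+1-d+r.
\end{equation}
Equivalently, there is an inclusion $g^{s-d+r}_{m-d}+D\hookrightarrow g^s_m$. For a fixed series, the expected dimension of the space of such divisors is
\[
\mu:=d-rk.
\]

The main nonexistence theorem of Cotterill \cite[Thm.~1]{Co} states that \eqref{secant} has no solution on a general curve when $\rho=0$ and $\mu<0$. His argument follows an inclusion of limit linear series along a flag curve, using Schubert calculus, with separate cases according to the multiplicities and positions of the points of $D$. Farkas \cite[Thm.~0.1]{Fa1} proved more generally that the solutions have dimension at most $\rho+\mu$, and later extended this to divisors with prescribed multiplicities \cite{Fa2}. For the complementary existence problem, see the recent work of Cela and Lian \cite{CL}, which quotes Farkas for the upper bound.

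Farkas' proof is the closest to the one given here. It has three ingredients. A case analysis on a moduli space of pointed stable rational curves \cite[Prop.~2.2]{Fa1} produces a flag curve on which the points of $D$ either coincide or lie on a subcurve of small genus. A limit subseries complementary to the included series is constructed on that subcurve \cite[Lem.~2.1]{Fa1}. Finally, the pointed Brill--Noether theorem is applied to three limit series.

We borrow two ideas from Farkas: to consider all the degenerate curves at once, and to split a vanishing sequence into two complementary parts. The specialization to cuspidal rational curves is due to Eisenbud and Harris \cite{EH}. The new point is that, once we are on $\PP^1$, all we need to retain is a few inequalities between Wronskian divisors. These are closed conditions, and they make sense however the cusps and the points of $D$ collide. So the curve never has to break into components. The first of Farkas' ingredients is then replaced by the scaling $z\mapsto\lambda z$, the second by the choice of a complementary vector subspace, and the third by the formula for the degree of a Wronskian.

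\subsection{Roadmap}
In Sections~\ref{spec} and~\ref{move} we prove the following result.

\medskip\noindent{\bf Theorem~\ref{thm1}} (Cotterill for $\rho=0$; Farkas){\bf .}
{\it If $\rho+\mu<0$, then no $g^s_m$ on a general curve of genus $g$ has a $d$-secant $(d-r-1)$-plane. In particular, this holds if $\rho=0$ and $\mu<0$.}

\medskip
When $\rho=0$ the argument runs as follows. If the general curve had such a secant plane, then so would every rational curve with $g$ cusps, and the cusps depend on $g$ parameters. Moving all of $D$ to a given point $p$ costs at most $d$ parameters. But a comparison of Wronskians shows that it drags at least $rk$ of the cusps to $p$. Hence $d\geq rk$.

In Section~\ref{dimension} we deduce the dimension bound, which contains Cotterill's finiteness theorem \cite[Thm.~2]{Co}. Let $C_d$ be the $d$th symmetric product of $C$, and let $\Sigma(C)\subset G^s_m(C)\times C_d$ be the closed set of solutions of \eqref{secant}.

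\medskip\noindent{\bf Theorem~\ref{thm2}} (Farkas){\bf .}
{\it A general curve $C$ of genus $g$ satisfies $\dim\Sigma(C)\leq\rho+\mu$. In particular, $\Sigma(C)$ is finite if $\rho=1$ and $\mu=-1$.}

\medskip
We do not treat the enumerative results of \cite{Co}. Throughout, $\dim\emptyset=-\infty$.

\section{Validative study via Wronskians}

\begin{thm}\label{thm1}
If $\rho+\mu<0$, then $\Sigma(C)$ is empty for a general curve $C$ of genus $g$.
\end{thm}

The proof uses three standard facts.
\begin{itemize}
\item {\bf F1.} In a family of smooth curves with a section, the spaces $G^s_m(C)$, and hence the spaces $\Sigma(C)$, are the fibers of a proper morphism \cite[Ch.~XXI, \S3]{ACG}. In particular, $\dim\Sigma(C)$ is upper semicontinuous on the irreducible moduli space of curves of genus $g$.

\item {\bf F2.} Let $L$ be a line bundle on a smooth curve, and let $U\subset H^0(L)$ have dimension $j\geq 1$. The Wronskian of a basis of $U$ is a nonzero section of $L^{j}\otimes\omega^{\binom j2}$, linear in the Pl\"ucker coordinates of $U$. If the sections in $U$ vanish at $p$ to orders $a_1<\dots<a_j$, then the divisor $R(U)$ of the Wronskian has multiplicity
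\begin{equation}\label{weight}
w_p(U)=a_1+\dots+a_j-\binom j2
\end{equation}
at $p$; see \cite[Ch.~I, Exercises C]{ACGH}. For $L=\OO_{\PP^1}(m)$, the degree of $R(U)$ is $j(m-j+1)$.

\item {\bf F3.} Let $F$ be a reduced divisor of degree $g$ on $\PP^1$. Let $C_F$ be the curve with ordinary cusps along $F$: it has the same points as $\PP^1$, but its local ring at $x\in F$ is $\CC+\mathfrak m_x^2$. Like every reduced projective curve with planar singularities, $C_F$ is smoothable \cite[\S29]{Ha}. That is, it is the fiber over $0$ of a flat projective family $\pi\colon X\to B$ over a smooth pointed curve $(B,0)$, whose other fibers are smooth curves of genus $g$.
\end{itemize}

\subsection{Specializing to a cuspidal curve}\label{spec}

Let $\pi\colon X\to B$ be as in F3. A finite base change, followed by shrinking the base, gives another such family. Let $K=\CC(B)$, let $X_K$ be the generic fiber, and let $t$ be a uniformizer at $0\in B$. The surface $X$ is Cohen--Macaulay and smooth away from the cusps, so it is normal. Its local ring $\OO$ at the generic point of $C_F$ is a discrete valuation ring with uniformizer $t$ and residue field $\CC(\PP^1)$. Write $\varphi_0$ for the residue of $\varphi\in\OO$.

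Given a divisor $A$ on $X_K$, intersect its closure $\overline A$ with the Cartier divisor $C_F$, and view the resulting zero-cycle as a divisor $A_0$ on $\PP^1$. The map $A\mapsto A_0$ is additive and preserves degrees. If $A$ is effective, then $A_0$ is effective with support $\overline A\cap C_F$. Moreover,
\begin{equation}\label{divspec}
(\dv\varphi)_0=\dv\varphi_0\qquad\text{for every unit }\varphi\in\OO.
\end{equation}
Indeed, at a point $x\in C_F$ the function $\varphi$ is a ratio of elements of $\OO_{X,x}$ not divisible by $t$. For such an element $a$, both sides of \eqref{divspec} have multiplicity $\dim_\CC\OO_{X,x}/(t,a)$ at $x$ \cite[Lem.~A.2.7, Ex.~1.2.3]{Fu}.

Now let $V\subset H^0(X_K,A)$ be a $K$-subspace, regarded as a space of rational functions, and let $V_0\subset\CC(\PP^1)$ be the space of residues of elements of $V\cap\OO$. The $\OO_{B,0}$-module $V\cap\OO$ spans $V$ and lies in a stalk of the coherent sheaf $\pi_*\OO_X(\overline A)$, so it is free of rank $\dim_K V$. Its reduction modulo $t$ is $V_0$. Hence $\dim_\CC V_0=\dim_K V$, and \eqref{divspec} gives $V_0\subset H^0(\PP^1,A_0)$.

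The next lemma goes back to Eisenbud and Harris \cite{EH}; we include a direct proof.

\begin{lem}\label{cusp}
Every nonzero subspace $U$ of $V_0\subset H^0(\PP^1,A_0)$ satisfies $R(U)\geq(\dim U-1)F$.
\end{lem}

\begin{proof}
Let $x\in F$. Suppose that $\varphi_0,\psi_0\in V_0$ vanish at $x$ to orders exactly $0$ and $1$, as sections of $\OO_{\PP^1}(A_0)$. Lift them to $\varphi,\psi\in V\cap\OO$; both lifts are units of $\OO$. By \eqref{divspec}, the closure of the effective divisor $\dv\varphi+A$ misses $x$. So no pole of $\psi/\varphi$ passes through $x$, and by normality $\psi/\varphi$ is regular at $x$. Then $\psi_0/\varphi_0$ lies in $\CC+\mathfrak m_x^2$, which is absurd, since it has a simple zero at $x$.

Thus $0$ and $1$ do not both occur as vanishing orders of $U$ at $x$. The vanishing sequence is therefore at least $(0,2,3,\dots,\dim U)$, and \eqref{weight} gives $w_x(U)\geq\dim U-1$.
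\end{proof}

\subsection{Letting the cusps move}\label{move}

Identify the space of effective divisors of degree $n$ on $\PP^1$ with $\PP^n$. By a {\it configuration} we mean effective divisors $D,E,F$ on $\PP^1$ of degrees $d,\rho,g$, together with subspaces $W\subset V\subset H^0(\OO_{\PP^1}(m))$ of dimensions $k$ and $s+1$, such that
\begin{align}
R(U)&\geq(\dim U-1)F\quad\text{for every nonzero subspace }U\subset V,\label{a}\\
R(W)&\geq kD+(k-1)F,\label{b}\\
R(V)&=sF+E.\label{c}
\end{align}
The three divisors may have multiple points and may meet one another. If $\rho<0$, there are no configurations.

These conditions are closed, because $R$ is a morphism on each Grassmannian by F2, and containment of effective divisors is a closed relation. For the quantifier in \eqref{a}, note that the triples $(F,V,U)$ violating the inequality form an open subset of a Grassmann bundle over the space of pairs $(F,V)$, and the bundle projection is an open map. So the configurations form a projective algebraic set. Its image
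\[
T\subset\PP^d\times\PP^\rho\times\PP^g
\]
under the projection to $(D,E,F)$ is closed, and is invariant under $\mathrm{Aut}(\PP^1)$.

\begin{lem}\label{collide}
If $(dp,E,F)\in T$ for a point $p\in\PP^1$, then $E+F\geq rk\cdot p$.
\end{lem}

\begin{proof}
Choose a configuration over $(dp,E,F)$, and set $h=\mult_pF$ and $l=s+1-k=d-r$. Of the $s+1$ vanishing orders of $V$ at $p$, exactly $l$ do not occur in $W$. Choose a section of $V$ with each of these orders, and let $U$ be their span. By \eqref{a}, we have $w_p(U)\geq(l-1)h$; this also holds when $l=0$, if we put $w_p(0)=0$. The vanishing orders of $W$ and $U$ partition those of $V$, and $\binom{k+l}2=\binom k2+\binom l2+kl$. Therefore \eqref{c}, \eqref{weight} and \eqref{b} give
\[
\begin{split}
sh+\mult_pE=w_p(V)&=w_p(W)+w_p(U)-kl\\
&\geq kd+(k-1)h+(l-1)h-kl\\
&=rk+(s-1)h.
\end{split}
\]
That is, $\mult_pE+h\geq rk$.
\end{proof}

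\begin{lem}\label{count}
Every fiber of $T\to\PP^d$ has dimension at most $g+\rho-rk$. Consequently,
\[
\dim T\leq g+\rho+\mu.
\]
\end{lem}

\begin{proof}
First consider the fiber over a divisor $dp$. By Lemma~\ref{collide}, the rule $(E,F)\mapsto E+F-rk\cdot p$ maps it to the space of effective divisors of degree $g+\rho-rk$. This map has finite fibers, so the bound holds over $dp$.

Let $Z\subset\PP^d$ be the set of divisors over which the bound fails. It is closed because $T$ is projective, and it is invariant under $\mathrm{Aut}(\PP^1)$. Suppose that $D\in Z$. Choose a coordinate $z$ on $\PP^1$ with $\infty\notin\Supp D$, and let $p$ be its origin. As $\lambda\to0$, the translates of $D$ under $z\mapsto\lambda z$ tend to $dp$. So $dp\in Z$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Suppose that $\Sigma(C)$ is nonempty for a general curve of genus $g$, and hence, by F1, for every smooth curve of genus $g$. We show that $\rho+\mu\geq0$.

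Let $F$ be any reduced divisor of degree $g$ on $\PP^1$, and take a smoothing of $C_F$. By F1, after a finite base change the generic fiber $X_K$ carries a divisor $A$ of degree $m$, an effective divisor $D$ of degree $d$, and spaces
\[
V\subset H^0(X_K,A),\qquad W\subset V\cap H^0(X_K,A-D)
\]
of dimensions $s+1$ and $k$. These specialize to $W_0\subset V_0\subset H^0(\PP^1,A_0)\cong H^0(\OO_{\PP^1}(m))$.

Lemma~\ref{cusp}, applied to $V$, gives \eqref{a}. Applied to $W\subset H^0(X_K,A-D)$, it shows that the Wronskian divisor of $W_0\subset H^0(\PP^1,A_0-D_0)$ is at least $(k-1)F$. By \eqref{weight}, viewing $W_0$ inside $H^0(\PP^1,A_0)$ adds $kD_0$ to this divisor, which gives \eqref{b}. Finally, $E:=R(V_0)-sF$ is effective by \eqref{a}, and has degree $(s+1)(m-s)-sg=\rho$. Thus $(D_0,E,F)\in T$.

Since $F$ was an arbitrary reduced divisor, $T$ dominates $\PP^g$. By Lemma~\ref{count},
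\[
g\leq\dim T\leq g+\rho+\mu.\qedhere
\]
\end{proof}

\noindent{\bf Remarks.}
\begin{itemize}
\item Lemma~\ref{count} bounds every fiber, so the proof also applies when $D$ is required to have the form $n_1p_1+\dots+n_ep_e$ with fixed positive multiplicities $n_i$. In that case $D_0$ has the same form, and so varies in an $e$-dimensional subset of $\PP^d$. We conclude that a general curve has no such solution of \eqref{secant} if $\rho+e-rk<0$. This is the nonexistence statement in \cite[Thm.~1.1]{Fa2}.
\item Formula \eqref{weight} requires characteristic zero. Farkas' proof needs the same hypothesis; see \cite[\S2.2]{CL}.
\end{itemize}

\subsection{The case $\rho+\mu\geq0$}\label{dimension}

The proof of Theorem~\ref{thm1} is complete. To bound the dimension of $\Sigma(C)$ when it is nonempty, we spend its parameters on incidence conditions and repeat the count.

\begin{thm}\label{thm2}
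A general curve $C$ of genus $g$ satisfies $\dim\Sigma(C)\leq\rho+\mu$.
\end{thm}

\begin{proof}
Suppose that $\dim\Sigma(C)=\delta\geq0$ for general $C$. By F1, $\dim\Sigma(C)\geq\delta$ for every smooth $C$ of genus $g$. We claim that for any points $y_1,\dots,y_\delta$ on any such curve, some element of $\Sigma(C)$ satisfies
\begin{equation}\label{incidence}
y_1,\dots,y_\delta\in\Supp(R(V)+D).
\end{equation}

Consider the morphism $\Sigma(C)\to C_N$ that sends $((L,V),D)$ to $R(V)+D$, where $N$ is the degree of this divisor. It is finite. Indeed, the sum leaves finitely many choices for $D$ and $R(V)$. The divisor $R(V)$ determines $L^{s+1}$, which leaves finitely many choices for $L$. For fixed $L$, the morphism $V\mapsto R(V)$ pulls the hyperplane bundle back to the ample Pl\"ucker bundle by F2, so it has finite fibers. Next, each divisor $y_i+C_{N-1}\subset C_N$ is ample, since its pullback to $C^N$ is. A projective variety of dimension at least $\delta$ meets the common zero locus of any $\delta$ sections of ample line bundles, and the claim follows.

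Now let $F$ be a reduced divisor of degree $g$ on $\PP^1$, and let $y_1,\dots,y_\delta\in\PP^1\setminus F$. Take a smoothing $\pi$ of $C_F$. It is smooth at the $y_i$, so after base change it has sections $Y_i$ through them. Condition \eqref{incidence} is closed, so by the claim we may choose $V$ and $D$ in the proof of Theorem~\ref{thm1} so that $R(V)+D$ contains each point $Y_i$ of $X_K$.

If $Y_i$ lies in $D$, then $y_i$ lies in $D_0$. If $Y_i$ lies in $R(V)$, then by \eqref{weight} some nonzero $\varphi\in V$ satisfies $\dv\varphi+A\geq(s+1)Y_i$. Multiply $\varphi$ by a power of $t$ to make it a unit of $\OO$. Then \eqref{divspec} gives $\dv\varphi_0+A_0\geq(s+1)y_i$. So $y_i$ lies in $R(V_0)=sF+E$, and hence in $E$.

It follows that
\[
T':=\{(D,E,F,y_1,\dots,y_\delta)\in T\times(\PP^1)^\delta : y_i\in\Supp(D+E)\text{ for all }i\}
\]
dominates $\PP^g\times(\PP^1)^\delta$. The projection $T'\to T$ has finite fibers, so Lemma~\ref{count} gives $g+\delta\leq g+\rho+\mu$.
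\end{proof}

\begin{thebibliography}{ACGH}
\bibitem[ACG]{ACG} E. Arbarello, M. Cornalba, and P. Griffiths, {\it Geometry of algebraic curves, Vol.~II}, Grundlehren Math. Wiss. 268, Springer, 2011.
\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. Griffiths, and J. Harris, {\it Geometry of algebraic curves, Vol.~I}, Grundlehren Math. Wiss. 267, Springer, 1985.
\bibitem[CL]{CL} A. Cela and C. Lian, {\it Brill--Noether existence with secants}, arXiv:2609.26713.
\bibitem[Co]{Co} E. Cotterill, {\it Geometry of curves with exceptional secant planes: linear series along the general curve}, Math. Z. {\bf 267} (2011), 549--582; arXiv:0706.2049.
\bibitem[EH]{EH} D. Eisenbud and J. Harris, {\it Divisors on general curves and cuspidal rational curves}, Invent. Math. {\bf 74} (1983), 371--418.
\bibitem[Fa1]{Fa1} G. Farkas, {\it Higher ramification and varieties of secant divisors on the generic curve}, J. Lond. Math. Soc. (2) {\bf 78} (2008), 418--440; arXiv:0704.0874.
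\bibitem[Fa2]{Fa2} G. Farkas, {\it Generalized de Jonqui\`eres divisors on generic curves}, arXiv:2210.07843.
\bibitem[Fu]{Fu} W. Fulton, {\it Intersection theory}, 2nd ed., Springer, 1998.
\bibitem[Ha]{Ha} R. Hartshorne, {\it Deformation theory}, Grad. Texts in Math. 257, Springer, 2010.
\end{thebibliography}
\end{document}
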